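\documentclass{amsart}
\usepackage{amssymb}

\def\AA{\mathbf{A}}
\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\GL{\operatorname{GL}}
\def\Eu{\operatorname{Eu}}
\def\St{\operatorname{St}}
\def\Sp{\operatorname{Sp}}
\def\col{\operatorname{col}}
\def\pr{\operatorname{pr}}
\def\ic{\mathrm{ic}}
\def\mC{\mathrm{mC}}
\def\cM{c_{\mathrm{Ma}}}
\def\W{\mathcal{W}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Characteristic classes of matrix orbit closures]{Chern--Mather classes and intersection cohomology of matrix orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berget and Fink showed that a matroid determines the equivariant Chow class, and later the equivariant $K$-class, of a $\GL_r(\CC)\times(\CC^\times)^n$ orbit closure of $r$-by-$n$ matrices. We prove that it determines the whole equivariant Chern--Mather class, and the equivariant motivic Chern class of the intersection complex. The polar degrees and intersection Betti numbers of the orbit closure are also matroid invariants. In contrast, its Chern--Schwartz--MacPherson class is not. For uniform matroids we obtain closed formulas.
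\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to show that a matroid controls two characteristic classes that measure the singularities of a matrix orbit closure. Let $T=(\CC^\times)^n$, and let $G=\GL_r(\CC)\times T$ act on the space $\AA=\AA^{r\times n}$ of complex matrices by $(g,t)v=gvt^{-1}$. Write $X_v$ for the closure of the orbit of $v$, and $M(v)$ for the matroid of the columns of $v$. Berget and Fink \cite{BF17} proved that $M(v)$ determines the class $[X_v]_G\in A_G^*(\AA)$, by splitting the map from this ring to the equivariant Chow ring of the Grassmannian. Lee, Patel, Spink and Tseng \cite{LPST} gave a formula for the class. The strongest previous result of this kind is in \cite{BF22}, where the equivariant $K$-class of $X_v$ is shown to be a matroid invariant, using the fact that $X_v$ has rational singularities.

Each of these classes is one term of a larger invariant. The Chow class is the lowest degree part of the equivariant Chern--Mather class $\cM(X_v)$. For a variety with rational singularities, the $K$-class is the constant term of the motivic Chern class $\mC_y(\ic_{X_v})$ of the intersection complex \cite{Sai91}. Our main result is the following.

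\begin{theorem*}
Let $v$ be any $r$-by-$n$ matrix. Then $r$ and $M(v)$ determine
\begin{enumerate}
\item[(i)] the class $\cM(X_v)\in A^*_G(\AA)$;
\item[(ii)] the class $\mC_y(\ic_{X_v})\in K_0^G(\AA)[y]$, and the Betti numbers of $IH^*(X_v)$, which vanish in odd degrees.
\end{enumerate}
\end{theorem*}

Unlike the Chow class and the $K$-class, these invariants are not simply pushed forward from a resolution. Moreover, the singularities of $X_v$ do depend on more than the matroid. For six points in the plane with no three collinear, both the dimension of the singular locus and the Chern--Schwartz--MacPherson class of $X_v$ detect whether the points lie on a conic (Theorem~\ref{thm:conic}). The same example shows that (i) does not extend to the cones over the generalized orbit closures of \cite{LPST}.

Statements like (i) and (ii) are known for other varieties attached to a matrix. A torus orbit closure in the Grassmannian is toric, so its Euler obstructions are combinatorial \cite{MT}. For reciprocal linear spaces, intersection cohomology was computed by Elias, Proudfoot and Wakefield \cite{EPW}, and polar degrees by Briand, Kayser and Weigert \cite{BKW}. The additional difficulty for $X_v$ is to show that the strata not predicted by the matroid make no contribution. We do this with a linear analog of Kneser's addition theorem due to Mirandola and Z\'emor \cite{MZ}.

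The paper is organized as follows. Section~\ref{sec:background} collects background on characteristic classes. In Section~\ref{sec:splitting} we apply the splitting of \cite{BF17} to constructible functions and find which Euler obstructions can occur in the result. In Section~\ref{sec:mather} we compute their coefficients and prove (i). Part (ii) is proved in Section~\ref{sec:ic}. Section~\ref{sec:uniform} gives the formulas for uniform matroids and the example of the conic.

\section{Characteristic classes}\label{sec:background}
\subsection{Background on constructible functions}
Varieties are irreducible, and $\int\cdot\,d\chi$ is integration against the compactly supported Euler characteristic. Our references for constructible functions are \cite{KS,Sch}. Every constructible function $\alpha$ on $\AA$ has a unique expansion
\[
\alpha=\sum_S\mu_S(\alpha)\Eu_S
\]
in the local Euler obstructions of closed subvarieties \cite{Mac}. If $\alpha$ is $G$-invariant, so are the $S$ that occur. Ohmoto's equivariant version \cite{Ohm} of MacPherson's transformation takes such an $\alpha$ to a class
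\[
c_*(\alpha)\in A_G^*(\AA)=\ZZ[u_1,\dots,u_r,t_1,\dots,t_n]^{S_r},
\]
where the $(l,j)$ matrix entry has weight $u_l-t_j$. The transformation commutes with proper pushforward and exterior products, and sends the function $1$ on a smooth variety to its total Chern class. The \textbf{Chern--Mather class} of $X$ is $\cM(X)=c_*(\Eu_X)$, and the \textbf{Chern--Schwartz--MacPherson class} is $c_*(1_X)$. Euler obstructions are multiplicative under products.

A \textbf{conormal pair} of $S$ is a pair $(w,\xi)$, where $w$ is a smooth point of $S$ and $\xi\in\AA^*$ vanishes on $T_wS$. Up to sign, the $\mu_S(\alpha)$ are the multiplicities of the characteristic cycle of $\alpha$. The estimate for the microsupport of a direct image \cite[Propositions 5.4.4 and 8.4.1]{KS} therefore gives the following.

\begin{proposition}\label{prop:ss}
Let $f:Z\to\AA$ be proper, with $Z$ smooth. Let $\alpha$ be supported on a closed set $Z'\subset Z$ and constant on the strata of a Whitney stratification of $Z'$. If $\mu_S(f_*\alpha)\ne0$, then for a general conormal pair $(w,\xi)$ of $S$ there is a point of $Z'\cap f^{-1}(w)$ at which $\xi\circ df$ vanishes on the tangent space to the stratum.
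\end{proposition}

For a regular function $\epsilon$, the nearby cycle function $\psi_\epsilon\alpha$ assigns to a point of $\{\epsilon=0\}$ the integral of $\alpha$ over its Milnor fiber. The operation $\psi_\epsilon$ commutes with proper pushforward and smooth pullback. For $\xi\in\AA^*$ put $\kappa_\xi=1_{\{\xi=0\}}-1_{\{\xi=1\}}$. We use two standard expressions for $\mu_S$.

\begin{proposition}\label{prop:index}
Let $(w,\xi)$ be a general conormal pair of $S$, and let $P$ be a linear complement to $T_wS$, chosen before $\xi$. Let $\Sp\alpha$ be the function on $P$ obtained by applying $\psi_\epsilon$ to $(x,\epsilon)\mapsto\alpha(w+\epsilon x)$. Then
\[
\mu_S(\alpha)=\int_P\alpha(w+x)\kappa_\xi(x)\,d\chi=\int_P(\Sp\alpha)\,\kappa_\xi\,d\chi .
\]
If $\alpha$ is $G$-invariant and $Gw$ is dense in $S$, the last expression is valid for any $P$ with $P+T_wS=\AA$.
\end{proposition}
\begin{proof}
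Restrict $\alpha$ to $w+P$. Then $\mu_S(\alpha)$ is the normal Morse index $\alpha(w)-\psi_\xi\alpha(w)$ \cite[Chapter~5]{Sch}. By Bertini's theorem, a general hyperplane through $w$ is transverse to a Whitney stratification of the projective closure of $w+P$, except at $w$. This gives the first formula.

The function $\Sp\alpha$ is invariant under scaling and takes the value $\alpha(w)$ at $0$, so its integral over $\{\xi=0\}$ is $\alpha(w)$. Compute $\psi_\xi\alpha(w)$ on the blowup at $w$. The part $\xi\neq0$ of the exceptional divisor contributes the integral of $\Sp\alpha$ over $\{\xi=1\}$, and the part $\xi=0$ contributes zero by transversality. This gives the second formula. In the invariant case $\alpha$ is locally a product along the orbit, so enlarging $P$ pulls the integrand back along a linear projection.
\end{proof}

\subsection{Hodge modules}\label{sec:hodge}
The Grothendieck group of mixed Hodge modules on $\AA$ \cite{Sai90} has the simple objects as a basis. It is a module over $\ZZ[q^{\pm1}]$, where $q=[\QQ(-1)]$ has weight $2$. Let $\W_{<d}$ be the span of the simple objects of weight less than $d$. Call a class $\gamma$ \textbf{$d$-symmetric} if its Verdier dual is $q^{-d}\gamma$. Duality negates weights, so
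\begin{equation}\label{eq:unique}
\text{a $d$-symmetric class in $\W_{<d}$ is zero.}
\end{equation}
Let $\ic_X$ be the class of the intersection Hodge module of $X$, with sign chosen so that it is generically the class of $\QQ_X$. It has weight $\dim X$ and is $(\dim X)$-symmetric.

For a morphism $g:Z\to\AA$ write $[Z]=[g_!\QQ_Z]$. This class is $(\dim Z)$-symmetric if $Z$ is smooth and $g$ is proper. In general, stratify $\AA$ so that the $R^ig_!\QQ$ are variations of mixed Hodge structure. These have weights at most $i$. Hence a stratum $S$ over which the fibers have dimension $j$ contributes to $[Z]$ only in weights at most $\dim S+2j$. If the fibers are irreducible, its contribution in that top weight is $q^j\ic_{\overline S}$.

The \textbf{motivic Chern class} of an equivariant mixed Hodge module $\mathcal M$ is
\[
\mC_y(\mathcal M)=\sum_p[\operatorname{Gr}^F_{-p}\operatorname{DR}\mathcal M](-y)^p\in K_0^G(\AA)[y^{\pm1}];
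\]
see \cite{Tan,DM}. It turns $q$ into $-y$. For $g$ proper and equivariant and $Z$ smooth, it sends $[Z]$ to $\sum_py^pg_*[\Omega_Z^p]$. As $G$ is connected, equivariant modules form a full subcategory closed under subquotients. Identities among their classes may thus be checked non-equivariantly.

\section{Geometry of the splitting map}\label{sec:splitting}
\subsection{Subspaces and matroids}
Put $E=\{1,\dots,n\}$ and $V=\CC^r$, so that $\AA=\CC^E\otimes V$. We regard $\CC^E$ as an algebra under coordinatewise multiplication, with unit group $T$. The \textbf{support} of a subspace or matrix is the set of coordinates on which it is not identically zero, and $\col w\subset V$ is the column span of a matrix $w$.

Let $L\subset\CC^E$ be a subspace of dimension $k$, with matroid $M(L)$. The algebra $\St(L)=\{z:zL\subset L\}$ is spanned by the indicator vectors of the connected components of $M(L)$, where each loop is a component. Let $c(L)$ be its dimension, and call $L$ \textbf{connected} if $c(L)=1$. Set
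\[
X_L=\overline{T\cdot(L\otimes V)}.
\]
Until Section~\ref{sec:conic} we assume $k\le r$. Then $X_L=X_v$ for any $v$ with row span $L$. It has dimension $d_L=rk+n-c(L)$, and is the product of the corresponding varieties for the components of $L$.

Let $O_L\subset G(k,n)$ be the $T$ orbit of $L$, and $Y_L$ its closure. The orbits in $Y_L$ correspond to the faces of the matroid polytope \cite{GGMS}, and we call their points \textbf{faces} of $L$. Their matroids are determined by $M(L)$, and a face outside $O_L$ has more components than $L$. The product $\widetilde Y_L$ of the permutohedral varieties of the components of $L$ is a toric resolution of $Y_L$. For connected $L$, the fixed point indexed by $\omega\in S_n$ maps to $\CC^{B(\omega)}$, where $B(\omega)$ is the first basis in the order $\omega$.

\subsection{The splitting on constructible functions}
As in \cite{BF22}, consider the vector bundle
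\[
Z=\{(L',w)\in G(k,n)\times\AA: w\in L'\otimes V\},
\]
with projections $\pi:Z\to G(k,n)$ and $f:Z\to\AA$. Put $s=f_*\pi^*$. On Chow groups, for $k=r$, this is the splitting of \cite{BF17}. We apply it to constructible functions and Hodge modules.

Let $\zeta_L=s(1_{O_L})$. It is the exterior product of the corresponding functions for the components of $L$. For $J\subset E$ put $\AA^J=\CC^J\otimes V$ and
\[
\theta_J=c_*(1_{\AA^J})=\prod_{l=1}^r\Big(\prod_{j\in J}(1+u_l-t_j)\prod_{j\notin J}(u_l-t_j)\Big).
\]
The logarithmic tangent bundle of $\widetilde Y_L$ is trivial, so for connected $L$ localization gives
\begin{equation}\label{eq:zeta}
c_*(\zeta_L)=\sum_{\omega\in S_n}\frac{\theta_{B(\omega)}}{(t_{\omega_1}-t_{\omega_2})\cdots(t_{\omega_{n-1}}-t_{\omega_n})}.
\end{equation}
In particular, $c_*(\zeta_L)$ is a matroid invariant for every $L$.

\subsection{Dimension bound of Mirandola and Z\'emor}
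For a subspace $W$, let $(L:W)=\{z\in\CC^E:zW\subset L\}$. The members of $O_L$ containing $W$ are the spaces $t^{-1}L$ with $t\in(L:W)\cap T$. Write $KW$ for the span of all products of elements of $K$ and $W$.

\begin{theorem}[{\cite[Theorem~3.3]{MZ}}]
For non-zero subspaces $K,W\subset\CC^E$,
\[
\dim KW\ge\dim K+\dim W-\dim\St(KW).
\]
\end{theorem}
\begin{corollary}\label{cor:kneser}
If $0\neq W\subset L$ and $K=(L:W)$ is connected, then $\dim K-1\le\dim L-\dim W$.
\end{corollary}
\begin{proof}
If $zKW\subset KW$, then $zK\subset K$. So $\St(KW)$ consists of scalars, and $KW\subset L$.
\end{proof}

Call $L$ \textbf{exceptional} if $k=r\ge2$, exactly one component of $M(L)$ is not a loop, and either $r=2$ or the simplification of $M(L)$ is $U_{r,r+1}$. For $r\ge3$ the matroid of an exceptional $L$ determines $O_L$, because all projective frames are equivalent. When $k=r$, let $D_L$ be the closure of $T\cdot\{w\in L\otimes V:\operatorname{rank}w<r\}$.

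\begin{lemma}\label{lem:pencil}
Let $L$ be connected, with $k=r\ge3$. Let $S$ be a $G$-invariant subvariety whose general point $w$ has a row span $W$ of dimension $r-1$ and support $E$. Suppose that $K=(L:W)$ is connected of dimension $2$, and that $t^{-1}L\otimes\col w\subset T_wS$ for general $t\in K$. Then $L$ is exceptional, $S=D_L$, and $S$ has no dense orbit.
\end{lemma}
\begin{proof}
After translating $L$ we have $K=\<1,z\>$. Since $z$ does not stabilize $K$, it does not stabilize $W$, and so $L=W+zW$. The elements $(z-\lambda)^{-1}$, for general $\lambda\in\CC$, span $\CC[z]$. Hence the general spaces $t^{-1}L$ span $Q=\CC[z]W$. We have $\dim Q\ge r+1$ because $L$ is connected. Also $(Q:W)=\St(Q)$, which has dimension $c(Q)\le\dim Q$.

The space $T_wS$ contains $Q\otimes\col w$, $W\otimes V$ and $\CC^E\cdot w$. Therefore
\[
\dim S\ge(r-1)(\dim Q+1)+n-c(Q)\ge n+r^2-3,
\]
and the second inequality is strict unless $c(Q)=\dim Q=r+1$. On the other hand, the matrices of rank less than $r$ form an irreducible divisor in $\pi^{-1}(O_L)$. It has dimension $n+r^2-2$, and its fiber over $w$ is a curve. So equality holds throughout, and $S=D_L$. Now $Q$ is a sum of $r+1$ lines with disjoint supports, and $L$ is a connected hyperplane in $Q$. Thus $L$ is exceptional. Finally, $\dim Gw\le n-1+r(r-1)<\dim S$.
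\end{proof}

\subsection{Critical subspaces}
We say that a subspace $L'$ is \textbf{critical} for $(w,\xi)$ if $L'\otimes V$ contains $w$ and is annihilated by $\xi$.

\begin{proposition}\label{prop:critical}
Let $S$ be a $G$-invariant subvariety, and suppose that $O_L$ contains a critical subspace for the general conormal pair $(w,\xi)$ of $S$. Let $W$ be the row span of $w$ and $A$ its support. Then one of the following holds.
\begin{enumerate}
\item[(a)] Every critical $L'\in O_L$ satisfies $L'\cap\CC^A=W$, and $S=X_W$.
\item[(b)] $L$ is exceptional with support $A$, $S=D_L$, and $O_L$ contains finitely many critical subspaces. If $r=2$, then $W$ is a line and $S=X_W$. If $r\ge3$, then $S$ has no dense orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\dim W=\dim(L\cap\CC^A)$, then (a) holds. Otherwise replace $E$ by $A$ and $L$ by $L\cap\CC^A$. We will show that the new $L$ has dimension $r$, so that it equals the old one. Translate so that $W\subsetneq L$. Put $m=\dim W<r$ and $K=(L:W)$, and let $C$ be the conormal space of $S$ at $w$. We repeatedly use the following count. If each member of a $\delta$-dimensional family imposes more than $\delta$ independent linear conditions on $C$, then a general $\xi\in C$ satisfies the conditions of no member.

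Let $E_1,\dots,E_c$ be the components of $K$, and let $W_a$ be the projection of $W$ to $\CC^{E_a}$. Every $t^{-1}L$ with $t\in K\cap T$ contains $\bigoplus W_a$, so $C$ annihilates $(\bigoplus W_a)\otimes V$. Since $S$ consists of matrices of rank at most $m$, the space $C$ contains $W^\perp\otimes(\col w)^\perp$. As $m<r$, it follows that $W=\bigoplus W_a$.

Let $m_a=\dim W_a\ge1$, and let $V_a$ be the span of the columns of $w$ in $E_a$. The rank condition on these columns gives
\[
C\supset W_a^\perp\otimes V_a^\perp,
\]
where $W_a^\perp$ is taken in $(\CC^{E_a})^*$. Put $L_a=L\cap\CC^{E_a}$ and $j_a=\dim L_a-m_a$. The component of $K$ on $E_a$ is $(L_a:W_a)$, computed in $\CC^{E_a}$. By Corollary~\ref{cor:kneser}, the spaces $t^{-1}L_a$ with $t\in K\cap T$ form a family of dimension at most $j_a$. Annihilating $t^{-1}L_a\otimes V$ imposes at least $j_a(r-m_a)$ conditions on $C$. Thus for each $a$, either $j_a=0$ or $m_a=r-1$.

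Suppose all $j_a$ vanish. Then the $t^{-1}L$ form a family of dimension at most $c-1$. Choose $x\in L\setminus W$, and $a$ such that the projection of $x$ to $\CC^{E_a}$ is not in $W_a$. Annihilating $t^{-1}x\otimes V$ imposes at least $r-m_a\ge(r-m)+(c-1)\ge c$ conditions. This is a contradiction.

So some $j_a>0$, with $m_a=r-1$. This forces $c=1$, $k=r$ and $\dim K=2$. The space $L$ is connected, because $\St(L)\subset\St(K)$. The spaces $t^{-1}L$ form an irreducible curve, and each imposes at least one condition. So only finitely many are critical, and the general one imposes exactly one condition. If $r=2$ we are done. If $r\geq3$, then for general $t\in K$ the restriction of $C$ to $t^{-1}L\otimes V$ equals that of $W^\perp\otimes(\col w)^\perp$. Hence $C$ annihilates $t^{-1}L\otimes\col w$, and Lemma~\ref{lem:pencil} applies.
\end{proof}

\begin{corollary}\label{cor:support}
Let $L$ be connected, and not exceptional if $r\ge3$. Let $\alpha$ be $1_{Y_L}$ or $\Eu_{Y_L}$. Then every $S$ with $\mu_S(s(\alpha))\ne0$ is a matrix orbit closure, and its general conormal pair has a critical subspace in $Y_L$.
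\end{corollary}
\begin{proof}
Pull back a Whitney stratification of $Y_L$ in which the smooth locus is a stratum. Proposition~\ref{prop:ss} gives a point $(L',w)$ at which $\xi\circ df$ vanishes on the stratum. In particular, $L'$ is critical.

Suppose that $S$ has no dense orbit. Then $r\ge3$ and case (b) holds for $O_{L'}$. The face $L'$ has support $A$, so it is a face of the projection $\pr_AL$. Being connected on $A$, it is a translate of $\pr_AL$. Also $A\ne E$, since $L$ is not exceptional.

Choose a basis $B\subset A$, and let $L$ have equations $x_j=\sum_{i\in B}c_{ij}x_i$. Near $L'$, the variety $Y_L$ consists of the matrices $(c_{ij}t_j/t_i)$, with $t_j$ allowed to vanish for $j\notin A$. So it is smooth there. Fix $j\notin A$. Varying $t_j$ moves only column $j$ of $w$, with velocity $\sum_ic_{ij}w_i/t_i$, where the $w_i$ are columns of $w$. This vector is not zero, for otherwise $W$ would be a translate of the fixed space $\pr_A(L\cap\{x_j=0\})$. The finitely many critical subspaces depend only on $w$ and the columns of $\xi$ in $A$, while column $j$ of $\xi$ is unconstrained. So a general $\xi$ annihilates none of these velocities, a contradiction.
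\end{proof}

\section{Chern--Mather classes and matroids}\label{sec:mather}
Whether two minors of $L$ lie in the same $T$ orbit is not decided by $M(L)$. For this reason we add up the coefficients of all orbit closures that share a matroid.

\begin{proposition}\label{prop:mult}
Let $M'$ be a matroid on $E$ of rank at most $r$. The sum $\sum_N\mu_{X_N}(\zeta_L)$, over the $T$ orbits of subspaces $N$ with matroid $M'$, depends on $L$ only through $M(L)$.
\end{proposition}

We will reduce this sum to Euler characteristics of the following kind.

\subsection{Hypersurfaces in arrangement complements}
\begin{lemma}\label{lem:euler}
Let $R\subset\CC^m$ be a subspace, and let $\mathcal A\subset\PP(R)$ be the set where some prescribed coordinates are non-zero. Let $\varphi$ be a general linear combination of given Laurent monomials of degree zero, whose denominators involve only those coordinates. Then $\chi(\mathcal A\cap\{\varphi=0\})$ and $\chi(\mathcal A\cap\{\varphi=1\})$ depend on $R$ only through $M(R)$.
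\end{lemma}
\begin{proof}
We use the tautological bundles of \cite{BEST}. After stratifying by support, we may assume that all coordinates are non-zero on $\mathcal A$. The case $\varphi=1$ reduces to the case $\varphi=0$ by adding the monomial $1$.

Take a smooth projective toric variety $\Sigma$ dominating the permutohedral variety, on which the monomials generate a line bundle, with first Chern class $\eta$. Pull back the quotient bundle of the Grassmannian along $t\mapsto t^{-1}R$ to get a bundle $\mathcal Q$ on $\Sigma$. The vector $(1,\dots,1)$ gives a section of $\mathcal Q$. On each torus orbit, its vanishing is the linear condition that $t$ lie in a face of $R$. So its restriction to each orbit is transverse to zero, and its zero locus in the open orbit is $\mathcal A$. Bertini's theorem and the logarithmic Gauss--Bonnet formula give
\[
\chi(\mathcal A\cap\{\varphi=0\})=\int_\Sigma\frac{c_{\rm top}(\mathcal Q)}{c(\mathcal Q)}\cdot\frac{\eta}{1+\eta},
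\]
with the last factor omitted if there are no monomials. The Chern classes of $\mathcal Q$ are determined by its weights at the fixed points, hence by $M(R)$.
\end{proof}

\subsection{Graded subspaces}\label{sec:graded}
Fix a basis $B$ of $M'$ and put $N'=\CC^{E\setminus B}$. Call the components $E_a$ of $M'$ \textbf{blocks}. Let $N$ realize $M'$, with equations $x_j=\sum_{i\in B}\bar c_{ij}x_i$. Then
\[
\CC^E=N\oplus N'=\bigoplus_a(N_a\oplus N'_a),
\]
where $N_a$ and $N_a'$ are the parts supported on $E_a$. The \textbf{adapted coordinates} for this decomposition are $x_i$ for $i\in B$, and $x_j'=x_j-\sum_i\bar c_{ij}x_i$ for $j\notin B$. Let $H\subset T$ be the subgroup of elements that are constant on blocks.

Choose $w=\sum_aw_a$ with row span $N$, where $w_a$ is supported on $E_a$. The spaces $V_a=\col w_a$ are independent. The conormal space of $X_N$ at $w$ is a direct sum $\bigoplus_a\Xi_a$, with
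\begin{equation}\label{eq:xi}
(N_a')^*\otimes V_a^\perp\subset\Xi_a\subset(N_a')^*\otimes V^*.
\end{equation}
Let $\xi=\sum_a\xi_a$ be a general element of it.

Let $\Omega\subset G(k,n)$ be the open set of subspaces that project onto $N$ along $N'$. For $\Lambda\in\Omega$, let $\kappa(\Lambda)$ be the integral of $\kappa_\xi$ over the affine space
\[
\{x\in N'\otimes V:w+x\in\Lambda\otimes V\}.
\]
It vanishes unless $\xi$ is constant on this space, that is, unless $\xi$ annihilates $(\Lambda\cap N')\otimes V$.

\begin{lemma}\label{lem:graded}
Given integers $\tau_a$, place $N_a$ in degree $\tau_a+1$ and $N'_a$ in degree $\tau_a$. Let $\Lambda\in\Omega$ be a graded subspace. Then $\int_{H/\CC^\times}\kappa(h\Lambda)\,d\chi(h)$ depends only on $M'$, $B$, and the matroid of $\Lambda$ in adapted coordinates.
\end{lemma}
\begin{proof}
Let $U$ be the space of those $x\in\Lambda\otimes V$ whose projection to $N\otimes V$ has the form $\sum_by_bw_b$, where $b$ runs over the blocks that are not loops. The $y_b$ are independent linear forms on $U$. Put $p_a=\xi_a|_U$ and
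\[
R=\Big\{(h,\ell):\sum_ah_ap_a=\sum_b\ell_by_b\Big\}.
\]
The map $x\mapsto h^{-1}(w+x)$ identifies the affine space of $h\Lambda$ with the subset of $U$ where $y_b=1/h_b$ for all $b$. It turns $\xi$ into $\sum h_ap_a$. This function is constant exactly when $(h,\ell)\in R$ for some $\ell$, which is then unique. So the integral is
\begin{equation}\label{eq:relations}
\chi(\mathcal A\cap\{\varphi=0\})-\chi(\mathcal A\cap\{\varphi=1\}),\qquad\varphi=\sum_b\ell_b/h_b,
\end{equation}
where $\mathcal A\subset\PP(R)$ is the set on which all $h_a\ne0$. Rescaling the $\xi_a$ by general scalars keeps $\xi$ general, and amounts to inserting general coefficients in $\varphi$. By Lemma~\ref{lem:euler}, it suffices to determine $M(R)$. This is dual to the matroid of the forms $p_a$ and $y_b$.

For a set $J$ of non-loop blocks, let $U_J\subset U$ be cut out by $y_b=0$ for $b\in J$. By Rado's theorem for general vectors in subspaces \cite{Lov}, the rank of $(p_a)_{a\in I}$ on $U_J$ is
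\begin{equation}\label{eq:rado}
\min_{I'\subset I}\big(|I\setminus I'|+\varrho(I')\big),
\end{equation}
where $\varrho(I')$ is the rank of $\sum_{a\in I'}\Xi_a$ on $U_J$. Define $\bar\varrho\ge\varrho$ in the same way, using $(N_a')^*\otimes V^*$ instead of $\Xi_a$. If $\Lambda_{I'}\subset\Lambda$ consists of the vectors with no component in $N_a'$ for any $a\in I'$, then
\[
\bar\varrho(I')=\dim U_J-r\dim(\Lambda_{I'}\cap N')-\#\{b\notin J:0\neq N_b\subset\pr_N\Lambda_{I'}\}.
\]
This is determined by the matroid of $\Lambda$. It remains to show that $\varrho(I')=\bar\varrho(I')$ when $I'$ is minimal among the sets attaining \eqref{eq:rado}. If $\dim N=r$, then $\Lambda=N$ and both are zero. So assume $\dim N<r$.

Let $b\in I'$. Minimality gives $\varrho(I'\setminus b)=\varrho(I')$. We claim that
\begin{equation}\label{eq:drop}
\Lambda_{I'\setminus b}\cap N'\subset\Lambda_{I'}.
\end{equation}
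Indeed, take $\nu$ in the left side and $e\in V\setminus V_b$. Then $\nu\otimes e\in U_J$ is annihilated by $\Xi_a$ for $a\in I'\setminus b$, and hence by $\Xi_b$. By \eqref{eq:xi}, $\nu$ has no component in $N_b'$.

Now let $x\in U_J$ be annihilated by $\Xi_a$ for all $a\in I'$. By \eqref{eq:xi}, its component in $N_a'\otimes V$ lies in $N_a'\otimes V_a$ for these $a$. Fix $b\in I'$, and contract $x$ with a form in $V^*$ that vanishes on all $V_a$ with $a\ne b$. The result lies in $\Lambda_{I'\setminus b}$. Its projection to $N$ lies in $N_b$, which has degree $\tau_b+1$. So its part of degree $\tau_b$ lies in $\Lambda_{I'\setminus b}\cap N'$, and has no component in $N'_b$ by \eqref{eq:drop}. Such forms restrict onto $V_b^*$, so $x$ has no component in $N_b'\otimes V$. Thus $\varrho(I')=\bar\varrho(I')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mult}}
The function $\zeta_L$ and its expansion in Euler obstructions factor over the components of $L$. Since $k\le r$, the row span of a general point of any product that occurs splits accordingly. So we may assume that $L$ is connected.

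We first dispose of the case where $r=2$ and $M'$ has rank one. Here $N$ is unique up to $T$. Let $A$ be its support and fix $a\in A$. A normal slice consists of the matrices whose first row is $1$ on $A$ and whose second row vanishes at $a$. Write the rows of a point of $\pi^{-1}(O_L)$ as $tx$ and $tz$, with $x,z\in L$ and $t_a=1$. The preimage of the slice is parametrized by $x$, $z$ and $(t_j)_{j\notin A}$, subject to $x_a=1$, $z_a=0$, and $x_j\ne0$ for $j\in A$. The coordinates of the slice pull back to the monomials $z_j/x_j$ for $j\in A\setminus a$, and $t_jx_j$, $t_jz_j$ for $j\notin A$. The first formula of Proposition~\ref{prop:index} and Lemma~\ref{lem:euler} finish this case.

In all other cases, only alternative (a) of Proposition~\ref{prop:critical} can hold for $S=X_N$. We use the notation of Section~\ref{sec:graded}, and let $F$ be the set of loops of $M'$.

\emph{Step 1: passing to the Grassmannian.} Let $\rho_\epsilon$ act as the identity on $N$ and as $\epsilon^{-1}$ on $N'$. Put
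\[
\mathcal O=\{(\rho_\epsilon L',\epsilon):L'\in O_L,\ \epsilon\ne0\},\qquad\beta=\psi_\epsilon1_{\mathcal O}.
\]
For $x\in N'\otimes V$, we have $w+\epsilon x\in L'\otimes V$ if and only if $w+x\in\rho_\epsilon L'\otimes V$. The variety of pairs $(\Lambda,x)$ with $w+x\in\Lambda\otimes V$ is smooth over $\Omega$ and proper over $N'\otimes V$. So Proposition~\ref{prop:index}, with $P=N'\otimes V$, gives
\begin{equation}\label{eq:beta}
\mu_{X_N}(\zeta_L)=\int_\Omega\beta\,\kappa\,d\chi.
\end{equation}

Suppose that $\beta(\Lambda)\kappa(\Lambda)\ne0$. The map $(\Lambda,\epsilon)\mapsto\rho_\epsilon^{-1}\Lambda$ extends to $\Omega\times\CC$, with value $N\oplus(\Lambda\cap N')$ at $\epsilon=0$. This subspace lies in $Y_L$ because $\beta(\Lambda)\neq0$, and is critical because $\kappa(\Lambda)\neq0$. By Proposition~\ref{prop:critical}(a), $\Lambda\cap N'$ projects injectively to $\CC^F$. Hence $\Lambda$ lies in the standard chart of $G(k,n)$ indexed by $B\cup B'$, for some $B'\subset F$.

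\emph{Step 2: the family in one chart.} Fix such a chart on which $\beta\ne0$. Then $B\cup B'$ is a basis of $M(L)$, and $L$ has equations $x_j=\sum_{i\in B\cup B'}c_{ij}x_i$. In adapted coordinates, the equations of $\rho_\epsilon tL$ have coefficients
\[
\lambda_{ij}=\epsilon^{-1}(c_{ij}t_j/t_i-\bar c_{ij})\quad(i\in B),\qquad\lambda_{ij}=c_{ij}t_j/t_i\quad(i\in B').
\]
Call a position $(i,j)$ \textbf{diagonal} if $i$ and $j$ lie in the same block. The positions with $\bar c_{ij}\ne0$ are diagonal, and they form a connected graph on each block. Since $\overline{\mathcal O}$ meets $\{\epsilon=0\}$ in this chart, we may translate $L$ so that
\begin{equation}\label{eq:diagonal}
c_{ij}=\bar c_{ij}\quad\text{at all diagonal positions.}
\end{equation}

Choose a spanning tree and a root in each block. Define $g\in T$ by setting $g=1$ at the roots and $g_j/g_i=1+\epsilon\lambda_{ij}/\bar c_{ij}$ on tree edges. This is a regular function of $(\lambda,\epsilon)$ near $\{\epsilon=0\}$, where it equals $1$. On $\mathcal O$ we have $t=gh$ with $h\in H$. The diagonal coordinates there are $\bar c_{ij}(g_j/g_i-1)/\epsilon$. They are regular functions of $\epsilon$ and the tree coordinates, and at $\epsilon=0$ they sweep out the linear space
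\[
\mathfrak d=\{(\bar c_{ij}(z_j-z_i)):z\in\CC^E\}.
\]
Multiply each off-diagonal coordinate by $g_i/g_j$, which changes nothing at $\epsilon=0$. On $\mathcal O$ these coordinates become the monomials $\epsilon^{-\iota_i}c_{ij}h_j/h_i$, where $\iota_i=1$ for $i\in B$ and $\iota_i=0$ for $i\in B'$. Together with $\epsilon$, they embed the torus $H/\CC^\times\times\CC^\times$, because $L$ is connected. Call the image $\mathcal O'$. Near $\{\epsilon=0\}$ we have identified $\mathcal O$ with the product of $\mathcal O'$ and an affine space. Hence
\[
\beta=1_{\mathfrak d}\boxtimes\psi_\epsilon1_{\mathcal O'}.
\]
Adding an element of $\mathfrak d$ to $\lambda$ translates the affine space defining $\kappa$ by the projection of $zw$ to $N'\otimes V$. This vector is annihilated by $\xi$. So the factor $\mathfrak d$ may be dropped from \eqref{eq:beta}.

\emph{Step 3: the toric limit.} Let $\Pi$ be the polyhedron of real vectors $\tau$, constant on blocks and taken modulo constants, such that $\tau_j-\tau_i\ge\iota_i$ at every off-diagonal position with $c_{ij}\ne0$. Its vertices are integral, as the constraints are differences. If $\Pi$ is empty then $\beta=0$. Otherwise the normalization of $\overline{\mathcal O'}$ is the toric variety of the closed cone over $\Pi$.

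Compute $\psi_\epsilon1_{\mathcal O'}$ on a toric resolution. By A'Campo's formula \cite{AC}, it equals the order of $\epsilon$ on each orbit of codimension one, and vanishes on smaller orbits. An orbit whose map to $\overline{\mathcal O'}$ has positive-dimensional fibers pushes forward to zero. The remaining orbits correspond to the vertices of $\Pi$, and $\epsilon$ has order one on them. Therefore $\psi_\epsilon1_{\mathcal O'}$ is the sum, over the vertices $\tau$, of the pushforward of $1_{H/\CC^\times}$ under $h\mapsto h\Lambda_\tau$. Here $\Lambda_\tau$ has coefficients $c_{ij}$ where $\tau_j=\tau_i+\iota_i$, and zero elsewhere.

The subspace $\Lambda_\tau$ is graded as in Lemma~\ref{lem:graded}. Its coefficient matrix is a direct sum of submatrices of $(c_{ij})$, one in each degree. So its matroid in adapted coordinates is a direct sum of minors of $M(L)$, specified by $B$, $B'$ and $\tau$.

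\emph{Step 4: summation.} Order the sets $B'$, and count each point of $\Omega$ in the first chart containing it. Then \eqref{eq:beta} becomes a sum of the integrals in Lemma~\ref{lem:graded}, over the pairs $(B',\tau)$ for which $B'$ indexes the first chart containing $\Lambda_\tau$. By \eqref{eq:diagonal}, a set $B'$ contributes for at most one orbit of subspaces $N$, namely the one defined by the diagonal part of $(c_{ij})$. Whether that subspace has matroid $M'$ is a condition on minors of $M(L)$. After summing over $N$, both the set of pairs $(B',\tau)$ and their contributions are therefore determined by $M(L)$. \qed

\subsection{Matroid invariance of Chern--Mather classes}
\begin{theorem}\label{thm:mather}
For every $v\in\AA^{r\times n}$, the class $\cM(X_v)$ is determined by $M(v)$.
\end{theorem}
\begin{proof}
Let $L$ be the row span of $v$. We use induction on $n$, and then on $d_L$. If $L$ is disconnected, then $X_L$ is a product. If $L$ is exceptional and $r\ge3$, then $M(L)$ determines $X_L$. Otherwise Corollary~\ref{cor:support} gives
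\[
\Eu_{X_L}=\sum_{L'}\Big(\zeta_{L'}-\sum_{N:\,d_N<d_L}\mu_{X_N}(\zeta_{L'})\Eu_{X_N}\Big),
\]
where $L'$ runs over the orbits in $Y_L$, and $N$ over $T$ orbits of subspaces of dimension at most $r$. Apply $c_*$. By induction, $\cM(X_N)$ depends only on $M(N)$. Equation~\eqref{eq:zeta} and Proposition~\ref{prop:mult} complete the proof.
\end{proof}

\begin{corollary}
For $v\ne0$, the matroid $M(v)$ determines the polar degrees and the generic Euclidean distance degree of $\PP(X_v)$, and the dimension and degree of its projective dual.
\end{corollary}
\begin{proof}
Restricting to the scalar subgroup of $G$ and removing the origin recovers the Chern--Mather class of $\PP(X_v)$. This determines the polar degrees \cite{Pie}. Their sum is the generic Euclidean distance degree \cite[Theorem~5.4]{DHOST}. The position and value of the last non-zero one give the dimension and degree of the dual.
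\end{proof}

\section{Intersection cohomology and matroids}\label{sec:ic}
\subsection{A small map}
Let $Z_L^\circ\subset\pi^{-1}(O_L)$ be the open set where $w$ has the same support as $L$. Put $\Delta_L=[Z_L^\circ]$, in the notation of Section~\ref{sec:hodge}.

\begin{proposition}\label{prop:small}
The class $\Delta_L$ has weights at most $d_L$. Modulo $\W_{<d_L}$, it equals $\ic_{X_L}$ if $L$ is not exceptional, and $\ic_{X_L}+q\,\ic_{D_L}$ if $L$ is exceptional and $r=2$.
\end{proposition}
\begin{proof}
By taking products, we may assume that $L$ is connected with support $E$. The map $Z_L^\circ\to X_L$ is birational. Its fiber through $(L,w)$ is open in $\PP(K)$, where $K=(L:W)$ and $W$ is the row span of $w$. Put $j=\dim K-1$ and $m=\dim W$. We have $j\le k-1$, since $W$ contains a unit. By Section~\ref{sec:hodge}, a locus of codimension greater than $j$ in $L\otimes V$ contributes only to $\W_{<d_L}$.

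If $K$ is disconnected, with components $E_a$, then $W\subset\bigoplus_a(L\cap\CC^{E_a})$. This is one of finitely many proper subspaces of $L$, so the codimension is at least $r>j$.

If $K$ is connected, then $j\le k-m$ by Corollary~\ref{cor:kneser}, while the matrices of rank $m$ have codimension $(k-m)(r-m)$. For $j\ge1$ the codimension thus exceeds $j$, unless $k=r$, $j=1$, and the locus is dense in the divisor of matrices of rank $r-1$. Such a locus contributes $q\,\ic_{D_L}$ in weight $d_L$. It occurs when $k=r=2$. If it occurs for $r\ge3$, then Lemma~\ref{lem:pencil} shows that $L$ is exceptional, because $D_L$ contains the linear spaces $t^{-1}L\otimes\col w$.
\end{proof}

\subsection{Matroid invariance of intersection cohomology}
Let $\Gamma_L$ be the class of the pullback of the bundle $Z$ to $\widetilde Y_L$. It is $d_L$-symmetric. Stratify this bundle by an orbit of $\widetilde Y_L$ and the support $A$ of $w$. If the orbit maps onto $O_{L'}$, then the stratum, when non-empty, is a torus bundle over $Z_N^\circ$, where $N=L'\cap\CC^A$. Hence
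\begin{equation}\label{eq:gamma}
\Gamma_L=\Delta_L+\sum(q-1)^e\Delta_N,
\end{equation}
summed over the strata that are not open, with $d_N+e<d_L$ in each term.

Form a finite rooted tree whose nodes $\sigma$ carry subspaces $L_\sigma$. The root carries $L$, and the children of $\sigma$ correspond to the terms of the sum in \eqref{eq:gamma} for $L_\sigma$. Let $e_\sigma$ be the exponent in the term that created $\sigma$, and put $\delta_\sigma=d_L-d_{L_\sigma}$. The tree, these integers and the matroids $M(L_\sigma)$ depend only on $M(L)$.

Following the method of Kazhdan and Lusztig \cite{KL}, we define Laurent polynomials $m_\sigma(q)$ recursively. At the root, $m_\sigma=1$. At a node $\sigma$ with parent $\sigma'$, let $m_\sigma$ be the unique Laurent polynomial such that
\[
m_\sigma(q)=q^{\delta_\sigma}m_\sigma(q^{-1})\quad\text{and}\quad\deg\big(m_\sigma+(q-1)^{e_\sigma}m_{\sigma'}\big)<\delta_\sigma/2.
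\]

\begin{theorem}\label{thm:ic}
If $L$ is not exceptional, then $\ic_{X_L}=\sum_\sigma m_\sigma(q)\,\Gamma_{L_\sigma}$. For every $v\in\AA^{r\times n}$, the class $\mC_y(\ic_{X_v})$ and the numbers $\dim IH^i(X_v)$ are determined by $M(v)$, and $IH^i(X_v)=0$ for odd $i$.
\end{theorem}
\begin{proof}
The class $\Theta=\sum m_\sigma\Gamma_{L_\sigma}$ is $d_L$-symmetric. By \eqref{eq:gamma},
\[
\Theta=\Delta_L+\sum_{\sigma\ne\mathrm{root}}\big(m_\sigma+(q-1)^{e_\sigma}m_{\sigma'}\big)\Delta_{L_\sigma}.
\]
By Proposition~\ref{prop:small}, the last sum lies in $\W_{<d_L}$. The same proposition and \eqref{eq:unique} now give $\Theta=\ic_{X_L}$ when $L$ is not exceptional. When $L$ is exceptional and $r=2$, they give $\Theta=\ic_{X_L}+q\,\ic_{D_L}$. Here $D_L=X_N$ for any line $N$ with the same support as $L$, and $N$ is not exceptional. When $L$ is exceptional and $r\ge3$, the variety $X_L$ is the product, over the parallel classes, of varieties of matrices of rank at most one.

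In every case, $\ic_{X_L}$ is a combination of exterior products of classes $\Gamma_N$, with coefficients and matroids determined by $M(L)$. By localization at the fixed points of $\widetilde Y_N$, the class $\mC_y(\Gamma_N)$ depends only on $M(N)$. This proves the claim about $\mC_y$.

Since $X_L$ is a cone, $IH^i(X_L)$ is a stalk of the intersection complex at the origin, and is pure of weight $i$. The Betti numbers can thus be read from the stalk of $\ic_{X_L}$. The stalk of $\Gamma_N$ at the origin is the Poincar\'e polynomial of $\widetilde Y_N$, a polynomial in $q$ determined by $M(N)$.
\end{proof}

\section{Uniform matroids}\label{sec:uniform}
\subsection{Statement of the formulas}
Let $M(L)=U_{k,n}$ with $0<k<n$, and put $Y=Y_L$. Write $[e]_q=1+q+\dots+q^{e-1}$. The variety $Y$ is smooth away from its fixed points, where it is the cone over $\PP^{k-1}\times\PP^{n-k-1}$. At these points $\Eu_Y=\min(k,n-k)$ \cite{GGR}, and a small resolution shows that the stalk of $\ic_Y$ is $[\min(k,n-k)]_q$. For $0\le j<k$ put
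\[
e_j=\max\big(0,\,n-2j-r(k-j)\big).
\]

\begin{theorem}\label{thm:uniform}
Suppose that $r\ge2$ and that $L$ is uniform and not exceptional. With $j=|J|$,
\begin{align*}
\Eu_{X_L}&=s(\Eu_Y)-\sum_{|J|<k}e_j\,1_{\AA^J},\\
\ic_{X_L}&=s(\ic_Y)-\sum_{|J|<k}q^{j+r(k-j)}[e_j]_q\,\ic_{\AA^J},\\
\sum_i\dim IH^{2i}(X_L)\,q^i&=\sum_{j<\min(k,n-k)}\binom nj\,q^j\,\big[\min(n-2j,\,r(k-j))\big]_q.
\end{align*}
\end{theorem}

When $k\le n-k$, localization on the small resolution of $Y$ turns the first formula into
\[
\cM(X_L)=\sum_{|B|=k}\theta_B\sum_{i\in B}\ \prod_{i'\in B\setminus i}\frac{1+t_{i'}-t_i}{t_{i'}-t_i}\prod_{l\notin B}\frac{1+t_i-t_l}{t_i-t_l}-\sum_{|J|<k}e_{|J|}\theta_J.
\]

\subsection{Proof of the formulas}
A face of $L$ that is not a fixed point is the direct sum of some coloops, some loops, and a connected uniform part.

\emph{The Euler obstruction.} Suppose that $X_N\ne X_L$ occurs in $s(\Eu_Y)$. By Corollary~\ref{cor:support} and Proposition~\ref{prop:critical}, $N=L'\cap\CC^A$ for a critical face $L'$. We have $N\ne L'$, since $\pi^{-1}(Y)\to X_L$ is an isomorphism over matrices of rank $k$. The columns of $\xi$ outside $A$ are general, so $A$ contains the coloops of $L'$. Thus $E\setminus A$ meets the uniform part in a non-empty flat. If this flat were proper, of size $i$, the critical subspaces in $O_{L'}$ would lie in an $i$-dimensional family, each member imposing $ri>i$ conditions on $\xi$. Hence $N=\CC^J$ with $j=|J|<k$.

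For this $N$ we have $\rho_\epsilon\in T$, so $\beta=1_{O_L}$. Then $\mu_{\AA^J}(\zeta_L)$ is given by \eqref{eq:relations} with $\Lambda=L$. The space $U$ has dimension $j+r(k-j)$. In the proof of Lemma~\ref{lem:graded}, $\bar\varrho(I')$ equals $r|I'|$ when $I'\subset E\setminus J$ has at most $k-j$ elements, and is the full dimension otherwise. So the $n$ forms $p_a$ ($a\notin J$) and $y_b$ ($b\in J$) are in general position. For $b\in J$ the variable $h_b$ is free, and integrating over it gives a factor $-1$ if $\ell_b\ne0$ and $0$ otherwise. Therefore
\[
\mu_{\AA^J}(\zeta_L)=(-1)^j\chi\big(\PP^\delta\setminus(H_1\cup\dots\cup H_n)\big),\qquad\delta=n-j-r(k-j)-1,
\]
where the $H_a$ are general hyperplanes.

Apply this to the uniform part of a face with coloops $J'$ and loops $F$. The face contributes only if $J'\subset J$ and $F\cap J=\emptyset$. It then contributes $(-1)^{|J\setminus J'|}$ times the Euler characteristic of the set of points of $\PP^\delta$ that lie on $H_a$ for $a\in F$, and on no other $H_a$ with $a\notin J'$. Summing over $F$ and $J'$ gives $\chi(\bigcap_{b\in J}H_b)=e_j$.

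\emph{The intersection complex.} Put $d=rk+n-1$. The right side of the second formula is $d$-symmetric. By \eqref{eq:unique} and Proposition~\ref{prop:small}, it suffices to show that it is congruent to $\Delta_L$ modulo $\W_{<d}$.

Decompose $s(\ic_Y)$ according to the orbits of $Y$. The fixed points contribute in weights at most $rk+n-2$. Consider a face with coloops $J$ and loops $F$. The locus where exactly $i<k-j$ columns of the uniform part vanish contributes in weights at most $d-j-|F|-(r-1)i$, by Proposition~\ref{prop:small}. This is less than $d$, except for the term $\Delta_L$. The locus where all these columns vanish contributes $(q-1)^{n-j-|F|-1}\ic_{\AA^J}$. The sum of these coefficients over $F$ is $[n-j]_q$, up to terms of degree less than $k-j$. Thus
\[
s(\ic_Y)\equiv\Delta_L+\sum_{|J|<k}[n-j]_q\,\ic_{\AA^J}\pmod{\W_{<d}}.
\]
Finally, $[n-j]_q-q^{j+r(k-j)}[e_j]_q$ has degree $\min(n-j,\,j+r(k-j))-1$, which is less than $(d-rj)/2$. This proves the second formula.

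For the third, take stalks at the origin. The Poincar\'e polynomial of $IH^*(Y)$ is $\sum_{j<\min(k,n-k)}\binom njq^j[n-2j]_q$, by a result of Joji\'c (see \cite{WY}), and $e_j=0$ for $j\ge n-k$. \qed

\subsection{Comparison to the Chern--Schwartz--MacPherson class}\label{sec:conic}
We end by showing that two natural extensions of Theorem~\ref{thm:mather} are false. One would replace $\Eu_X$ by $1_X$. The other would allow $\dim L>r$, as \cite{LPST} does for Chow classes.

\begin{theorem}\label{thm:conic}
Let $L_0$ and $L_1$ realize $U_{3,6}$. Suppose that the six points of $\PP^2$ given by $L_0$ lie on a conic, and that those given by $L_1$ do not.
\begin{enumerate}
\item[(i)] For $r=3$, we have $c_*(1_{X_{L_0}})\ne c_*(1_{X_{L_1}})$, and the two singular loci have different dimensions.
\item[(ii)] For $r=2$, we have $\cM(X_{L_0})\ne\cM(X_{L_1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
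First let $L$ realize $U_{3,n}$ with $n\ge5$. Let $W\subset L$ be a plane with support $E$, and suppose that $z\in(L:W)$ is not a scalar. Some non-zero $x\in W$ has $zx\in W$. If $zx=\lambda x$, then the vectors in $(z-\lambda)W\subset L$ have at most two non-zero entries. They would then vanish, forcing $z=\lambda$. So $W=x\<1,z\>$. Each value of $z$ occurs at most twice, and hence $L=x\<1,z,z^2\>$. In other words, the points lie on a smooth conic, and $W$ is their projection from a point of it.

Now let $L$ be $L_0$ or $L_1$, with $Y=Y_L$ and $X=X_L$. The pairs $(L',W)$, with $L'\in Y$ and $W\subset L'$ a plane, form a variety of dimension $7$. Consider its map to $G(2,6)$. A locus of dimension at least $5$ with positive-dimensional fibers must come from a contracted subvariety of dimension at least $6$. No divisor lying over a facet is contracted. For a facet with a loop this is the case $n=5$ above, and for a facet with a coloop a general $W$ determines $L'$. So there is no such locus for $L_1$. For $L_0$ there is one, the $T$ orbit of $\<1,z\>$. The fiber over $W=\<1,z\>$ consists of a line minus six points in $O_L$, and the six faces $W+\CC^{\{i\}}$. Its Euler characteristic is $2$. Let $O\subset\AA$ be the corresponding $G$ orbit, of dimension $2r+5$.

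The map $f:\pi^{-1}(Y)\to X$ is birational, as its general fibers are finite and irreducible. The variety $X$ is normal. For $r=3$ this is proved in \cite{BF22}. For $r=2$, $X$ is a hypersurface. Its equation divides the non-zero determinant of the vectors $w_i\otimes v_i^\perp$, where the rows of $v^\perp$ span $L^\perp$. So the equation has the form $ax+b$ in each variable $x$ that occurs. A component of the singular locus of codimension one in $X$ would be a component of each set $\{a=b=0\}$. It would thus be invariant under all translations, which is absurd.

From now on we work outside a closed set of dimension at most $2r+4$. By Zariski's main theorem, $f$ is an isomorphism from a smooth variety, except over $O$ when $L=L_0$. For $L_1$ we get $s(1_Y)=1_X=\Eu_X$. For $L_0$ we get $s(1_Y)=1_X+1_O$. The class $c_*(s(1_Y))$ is the same in both cases, by \eqref{eq:zeta}. So the two classes $c_*(1_X)$ differ in dimension $2r+5$ by $[\overline O]_G$, which is non-zero because $\overline O$ is a cone of positive degree. For $r=3$ the preimage of $O$ has codimension $2$, so $X_{L_0}$ is singular along $O$, by purity of exceptional loci. This proves (i).

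For $r=2$, a slice of $X_{L_0}$ transverse to $O$ is a normal surface in $\CC^3$. Its Euler obstruction is $1$ minus the Milnor number of a general plane section, and so is at most $1$. Hence $s(1_Y)-\Eu_X$ is a positive multiple of $1_O$, and (ii) follows in the same way.
\end{proof}

We do not know whether Theorems~\ref{thm:mather} and~\ref{thm:ic} have analogs for $X_L$ when $\dim L>r\ge3$.

\end{document}
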